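\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Amin}{A_{\operatorname{min}}}
\newcommand{\cLag}{c_{\operatorname{Lag}}}

\begin{document}

\title[Extremal Lagrangian tori by perturbation and rescaling]{Extremal Lagrangian tori in the four-dimensional disc, by perturbation and rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D12}
\keywords{Lagrangian capacity, extremal Lagrangian tori, non-removable intersections}

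\begin{abstract}
A Lagrangian torus in the closed unit disc $D^4\subset\C^2$ is extremal if it maximises the least positive symplectic area of a disc with boundary on it. G.~Dimitroglou Rizell proved by neck-stretching that such a torus lies in $S^3=\partial D^4$. We give a short proof by calculus. We show that every Lagrangian torus in $D^4$ which is not contained in $S^3$ is moved into the open ball by two explicit Hamiltonian flows. It can then be dilated, so it is not extremal. The only non-elementary input is Gromov's theorem that $\C^2$ contains no exact Lagrangian torus.
\end{abstract}

\maketitle

\section{Introduction and results}

We work in $\C^n$ with its standard symplectic form $\omega_0$, and write $B^{2n}\subset D^{2n}$ for the open and the closed unit ball. K.~Cieliebak and K.~Mohnke \cite{CM} associate to a Lagrangian torus $L\subset D^{2n}$ the number
\[
\Amin(L):=\inf\Big\{\int_A\omega_0 \;:\; A\in\pi_2(D^{2n},L),\ \int_A\omega_0>0\Big\}\in[0,+\infty].
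\]
Its supremum over all such tori is the Lagrangian capacity $\cLag(D^{2n})$.

\begin{defn}[\cite{CM}]
A Lagrangian torus $L\subset D^{2n}$ is \emph{extremal} if $\Amin(L)=\cLag(D^{2n})$.
\end{defn}

By \cite[Corollary 1.3]{CM} the capacity equals $\pi/n$, a value attained by the Clifford torus $(S^1_{1/\sqrt n})^n\subset\partial D^{2n}$. Prompted by a question of L.~Lazzarini, Cieliebak and Mohnke conjectured that no extremal torus meets the open ball \cite[Conjecture 1.9]{CM}. G.~Dimitroglou Rizell settled the case $n=2$, and the purpose of this note is to give a simpler proof of his theorem.

\begin{thm}[Theorem 1.2 in \cite{DR}]\label{thm:main}
Every extremal Lagrangian torus $L\subset(D^4,\omega_0)$ is contained in $S^3=\partial D^4$.
\end{thm}

As in \cite{DR}, a classification follows.

\begin{cor}[Corollary 1.3 in \cite{DR}]\label{cor:main}
Every extremal Lagrangian torus in $D^4$ is taken to $S^1_{1/\sqrt2}\times S^1_{1/\sqrt2}$ by a Hamiltonian isotopy of $D^4$ which preserves $S^3$.
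\end{cor}

We deduce Theorem \ref{thm:main} from the following statement, in which areas of discs play no role.

\begin{thm}\label{thm:push}
Let $L\subset D^4$ be a Lagrangian torus which is not contained in $S^3$. Then there is a compactly supported Hamiltonian diffeomorphism of $\C^2$ which maps $L$ into $B^4$.
\end{thm}

A torus in the open ball can be dilated slightly, and this increases $\Amin$ provided that $0<\Amin<+\infty$. In particular, we never use the value of $\cLag(D^4)$.

The proof in \cite{DR} stretches the neck around $L$ inside $\CP^2$. It then uses SFT compactness, positivity of intersection and automatic transversality to construct a null-homology of $L$ out of pseudoholomorphic planes of small area. S.~Faisal \cite{Faisal} proved the conjecture in all dimensions, also with punctured pseudoholomorphic curves. Faisal and Y.~Li \cite{FL} extended it to all ellipsoids by means of Floer theory and chain level string topology. Our argument is four-dimensional and does not recover these generalisations.

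In method, the closest earlier work is that of G.~Paternain, L.~Polterovich and K.~F.~Siburg on non-removable intersections \cite[Section 1.3]{PPS}, which builds on D.~Sullivan \cite{Sullivan} and on F.~Laudenbach and J.-C.~Sikorav \cite{LS}. There a Lagrangian is pushed off the boundary of a domain by a Hamiltonian which is monotone along the characteristics. This is possible when the intersection contains no compact invariant set. Proposition \ref{prop:average} below is a quantitative version of that idea, with a Hamiltonian given by the classical averaging formula for a periodic flow. The periodicity argument in Lemma \ref{lem:twisted} is the one from \cite[Proposition B.1]{CM}, where it is applied to deformations of a Lagrangian lying in the sphere.

These first-order methods cannot remove a closed characteristic of $S^3$ contained in $L$. What appears to be new is that, unless $L\subset S^3$, such a circle can be removed \emph{at second order}. The model is the family of Lagrangian annuli
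\[
(\theta,x)\mapsto\Big(\sqrt{1-2x^2-2\epsilon^2}\,e^{i\theta},\ (x+i\epsilon)e^{2i\theta}\Big),\qquad |x|,|\epsilon|<1/2 .
\]
They all have the same periods, and on them $|z|^2=1-x^2-\epsilon^2$. So the annulus touches $S^3$ along a closed characteristic when $\epsilon=0$, and lies in $B^4$ when $\epsilon\ne0$.

\section{Preliminaries}\label{sec:prel}

We have $\omega_0(u,v)=\langle iu,v\rangle$ for the Euclidean inner product, and $\omega_0=d\lambda_0$ for $\lambda_0=\frac12\operatorname{Im}(\bar z_1dz_1+\bar z_2dz_2)$. The Hamiltonian vector field of a function $F$ is $X_F=i\nabla F$, so that $\omega_0(X_F,\cdot)=-dF$. We measure the depth of a point by
\[
h(z):=\tfrac12(1-|z|^2),\qquad\text{so that}\quad D^4=\{h\ge0\},\quad B^4=\{h>0\}.
\]
Since $\nabla h=-z$, the depth changes along a Hamiltonian flow at the rate
\begin{equation}\label{eq:rate}
dh(X_F)=dF(iz)=\frac{d}{ds}\Big|_{s=0}F(e^{is}z).
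\end{equation}

A \textbf{Hopf circle} is an orbit $\Gamma=\{e^{is}z : s\in\R\}$ with $z\in S^3$. If $\Gamma$ is contained in a Lagrangian torus $L$, we call it \textbf{untwisted} when
\[
T_{e^{is}z}L=e^{is}\,T_zL\qquad\text{for all } s\in\R,
\]
and \textbf{twisted} otherwise. This does not depend on the choice of $z\in\Gamma$.

By Stokes' theorem, $\Amin(L)$ is the infimum of the positive periods of the closed form $\lambda_0|_L$. Hence it is invariant under Hamiltonian diffeomorphisms of $\C^2$, and $\Amin(rL)=r^2\Amin(L)$ for $r>0$. We need one result from the literature.

\begin{thm}[Gromov \cite{Gromov}]\label{thm:gromov}
If $L\subset\C^n$ is a closed embedded Lagrangian submanifold, then $\lambda_0|_L$ is not exact.
\end{thm}

Thus $\Amin(L)$ is always finite. The group of periods of the Clifford torus in $S^3$ is $(\pi/2)\Z$, so every extremal torus $L\subset D^4$ satisfies
\begin{equation}\label{eq:finite}
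\pi/2\le\Amin(L)<+\infty.
\end{equation}

\begin{rem}
Some form of Theorem \ref{thm:gromov} is unavoidable. An exact torus would have $\Amin=+\infty$, and after being shrunk into $B^4$ it would contradict Theorem \ref{thm:main}.
\end{rem}

\section{The proof of Corollary \ref{cor:main}}

For completeness we recall the argument of \cite[Section 3]{DR}. By Theorem \ref{thm:main} an extremal torus $L$ lies in $S^3$. Being Lagrangian, it is tangent to the characteristic direction $iz$. It is therefore the preimage of an embedded circle $\gamma$ under the Hopf map $S^3\to\CP^1$, where the reduced space $\CP^1$ has area $\pi$.

Each of the two discs bounded by $\gamma$ lifts to a disc in $S^3$ of the same area with boundary on $L$. By \eqref{eq:finite}, both have area exactly $\pi/2$. Hence the flow of some Hamiltonian $H_t$ on $\CP^1$ takes $\gamma$ to the equator $\{|z_1|=|z_2|\}$. Choose a function $\beta$ which vanishes near $0$ and has $\beta(1)=1$. The Hamiltonian $\beta(|z|)H_t([z])$ is invariant under $z\mapsto e^{is}z$, so its flow preserves $|z|$, and on $S^3$ it covers the flow of $H_t$. It takes $L$ to the Clifford torus. \qed

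\section{The proof of Theorem \ref{thm:main}}

Most of this section is the proof of Theorem \ref{thm:push}. We first show that all Hopf circles on the torus are twisted. One Hamiltonian flow then pushes everything except these circles into $B^4$, and a second one pushes in the circles.

\subsection{Coordinates near a Hopf circle}

\begin{lem}\label{lem:coord}
Let $L\subset D^4$ be a Lagrangian torus containing a Hopf circle $\Gamma$. Then there are a smooth function $a(\theta)$ and, on an arbitrarily small neighbourhood $U$ of $\Gamma$, coordinates $(\theta,p,x,y)\in\R/2\pi\Z\times(-\delta,\delta)^3$ with the following properties.
\begin{enumerate}
\item We have $\Gamma=\{p=x=y=0\}$, $|x|\le\dist(\cdot,\Gamma)$, and
\[
\omega_0=dp\wedge d\theta+dx\wedge dy,\qquad h=\tfrac12a(\theta)(x^2+y^2)-p.
\]
\item $L\cap U=\{p=\partial_\theta S,\ y=-\partial_xS\}$, where $S(\theta,x)$ is $x^3$ times a smooth function, and $|p|,|y|<\delta/2$ on this set. In particular,
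\begin{equation}\label{eq:depth}
y=O(x^2)\quad\text{and}\quad h=\tfrac12a(\theta)x^2+O(|x|^3)\qquad\text{on } L\cap U.
\end{equation}
\item If $\Gamma$ is untwisted, then $a\equiv0$ and multiplication by $e^{is}$ is the translation $\theta\mapsto\theta+s$.
\end{enumerate}
\end{lem}

\begin{proof}
After a unitary transformation, $\Gamma=\{(e^{i\theta},0)\}$. The function $h|_L$ is minimal at each $z\in\Gamma$, so $T_zL\subset T_zS^3=\R iz\oplus(0\times\C)$. Since $iz\in T_zL$, the plane $T_zL$ is the sum of $\R iz$ and a real line in $0\times\C$. These lines form a trivial bundle over $\Gamma$, because $L$ is orientable. Thus
\begin{equation}\label{eq:tangent}
T_{(e^{i\theta},0)}L=\R ie^{i\theta}\times\R e^{i\psi(\theta)}
\end{equation}
for a smooth map $\psi\colon\R/2\pi\Z\to\R/2\pi\Z$. Define coordinates near $\Gamma$ by
\[
z_1=\sqrt{1+2p-\psi'(\theta)(x^2+y^2)}\;e^{i\theta},\qquad z_2=(x+iy)e^{i\psi(\theta)} .
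\]
Then $\lambda_0=(p+\frac12)d\theta+\frac12(x\,dy-y\,dx)$ and $|z|^2=1+2p-(\psi'-1)(x^2+y^2)$. Also $|x|\le|z_2|\le\dist(z,\Gamma)$. This gives (1), with $a:=\psi'-1$.

By \eqref{eq:tangent}, $L$ is tangent to $\{p=y=0\}$ along $\Gamma$. For small $\delta$, the set $L\cap U$ is therefore a graph $p=P(\theta,x)$, $y=Y(\theta,x)$ with $P,Y=O(x^2)$ and $|P|,|Y|<\delta/2$. The form $P\,d\theta-Y\,dx$ is closed since $L$ is Lagrangian, and it vanishes along $x=0$. So it equals $dS$ for $S:=-\int_0^xY(\theta,\xi)\,d\xi$, which proves (2).

If $\Gamma$ is untwisted, then $\psi(\theta)-\theta$ is constant by \eqref{eq:tangent}, and (3) follows.
\end{proof}

\subsection{All Hopf circles are twisted}

From now on $L\subset D^4$ is a Lagrangian torus which is not contained in $S^3$.

\begin{lem}\label{lem:twisted}
Every Hopf circle contained in $L$ is twisted.
\end{lem}

\begin{proof}
The union $K_0$ of the untwisted Hopf circles in $L$ is closed, by continuity of the tangent planes. We claim that it is also open in $L$. Apply Lemma \ref{lem:coord} to an untwisted circle. Since $a\equiv0$, we have $-\partial_\theta S=h\ge0$ on $L\cap U$. As $S$ is periodic in $\theta$, this forces $\partial_\theta S\equiv0$. So $L\cap U$ lies in $S^3$ and is invariant under multiplication by $e^{is}$. Its tangent planes are then invariant as well, which means that $L\cap U\subset K_0$.

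Since $L$ is connected and $K_0\subset S^3$ is not all of $L$, the set $K_0$ is empty.
\end{proof}

\subsection{The first flow: averaging}

Let $K$ be the union of all Hopf circles contained in $L$. It is compact. Put $d_K:=\min\{1,\dist(\cdot,K)\}$, with $d_K\equiv1$ if $K$ is empty.

\begin{prop}\label{prop:average}
The set $K$ consists of finitely many circles. Moreover, there are a constant $c>0$ and a compactly supported Hamiltonian diffeomorphism $\phi$, fixing $K$ pointwise, such that $h\ge c\,d_K^2$ on $\phi(L)$.
\end{prop}

\begin{proof}
Choose a smooth function $\rho\ge0$ on $\C^2$ which vanishes exactly on $L$, equals $\dist(\cdot,L)^2$ near $L$, and is constant outside a compact set. Define
\[
\bar\rho(z):=\frac1{2\pi}\int_0^{2\pi}\rho(e^{is}z)\,ds,\qquad
F(z):=\frac1{2\pi}\int_0^{2\pi}(\pi-s)\,\rho(e^{is}z)\,ds .
\]
The function $F$ has compact support. By \eqref{eq:rate} and an integration by parts,
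\begin{equation}\label{eq:homological}
dh(X_F)=\bar\rho-\rho .
\end{equation}
The set $K\subset L$ is invariant under $e^{is}$, and $d\rho$ vanishes at all points of $L$. Hence $d\rho$, $d\bar\rho$ and $X_F$ all vanish at the points of $K$.

\smallskip
\emph{Step 1: $K$ consists of finitely many circles, and for some $c_1>0$ we have}
\begin{equation}\label{eq:lower}
h+\bar\rho\ge c_1d_K^2\qquad\text{on }L.
\end{equation}
Let $\Gamma\subset K$ be a Hopf circle and $z\in\Gamma$. The Hessian of $\bar\rho|_L$ at $z$ is
\[
T_zL\ni v\mapsto\frac1\pi\int_0^{2\pi}\dist\big(e^{is}v,\,T_{e^{is}z}L\big)^2\,ds .
\]
Suppose that it vanishes on some $v\in T_zL\setminus T_z\Gamma$. Then $e^{is}v\in T_{e^{is}z}L$ for all $s$. The same holds for $iz$, and these two vectors span $T_zL$. So $\Gamma$ is untwisted, contrary to Lemma \ref{lem:twisted}.

The Hessian is thus positive in the directions transverse to $\Gamma$. By Taylor's theorem, $\bar\rho$ is bounded below by a positive multiple of $\dist(\cdot,\Gamma)^2$ on a neighbourhood of $\Gamma$ in $L$. As $\bar\rho$ vanishes on $K$, this neighbourhood meets $K$ only in $\Gamma$. By compactness there are finitely many circles, and \eqref{eq:lower} holds near $K$. Finally, $h$ and $\bar\rho$ are non-negative on $L$, and they vanish simultaneously only on $K$. So \eqref{eq:lower} holds on all of $L$ after decreasing $c_1$.

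\smallskip
\emph{Step 2: the flow $\phi^t$ of $F$.} The maps $\phi^t$, $t\in[0,1]$, fix $K$ pointwise and are uniformly Lipschitz. Hence $d_K\circ\phi^t\le M_1d_K$ for some constant $M_1$. By \eqref{eq:homological},
\[
\frac{d}{dt}\,h\circ\phi^t=(\bar\rho-\rho)\circ\phi^t,\qquad
\frac{d^2}{dt^2}\,h\circ\phi^t=\big(d(\bar\rho-\rho)(X_F)\big)\circ\phi^t .
\]
Both $d(\bar\rho-\rho)$ and $X_F$ are $O(d_K)$, being smooth, compactly supported and zero on $K$. The second derivative is therefore bounded in absolute value by $2M_2d_K^2$, for some $M_2$ independent of $t\in[0,1]$. For $z\in L$ we have $\rho(z)=0$ and $h(z)\ge th(z)$. Taylor's theorem and \eqref{eq:lower} now give
\[
h(\phi^t(z))\ \ge\ h(z)+t\bar\rho(z)-M_2t^2d_K(z)^2\ \ge\ t(c_1-M_2t)\,d_K(z)^2 .
\]
Fix $t\in(0,1]$ with $M_2t<c_1$. Then $\phi:=\phi^t$ and $c:=t(c_1-M_2t)/M_1^2$ are as required.
\end{proof}

\subsection{The second flow: removing the circles}

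\begin{proof}[Proof of Theorem \ref{thm:push}]
By Proposition \ref{prop:average}, the torus $L':=\phi(L)$ lies in $D^4$ and meets $S^3$ exactly in the finitely many circles of $K$. Apply Lemma \ref{lem:coord} to $L'$ at each of these circles $\Gamma$. Choose the neighbourhoods $U$ pairwise disjoint, and so small that $d_K=\dist(\cdot,\Gamma)$ on $U$. Then $h\ge cx^2$ on $L'\cap U$, and comparison with \eqref{eq:depth} shows that
\[
a(\theta)\ge2c\qquad\text{for all }\theta .
\]

Pick a function $f(x)$ with compact support in $(-\delta,\delta)$ and with $f'(0)\ne0$. Pick also a cut-off function $\chi(p,y)$ with compact support in $(-\delta,\delta)^2$ which equals one when $|p|,|y|\le3\delta/4$. The Hamiltonian $\chi f$ has compact support in $U$. For small $\epsilon>0$, its time-$\epsilon$ map acts on $L'\cap U$ by
\[
z=(\theta,p,x,y)\ \longmapsto\ z_\epsilon=(\theta,p,x,y+\epsilon f'(x)).
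\]
Since $y=O(x^2)$ on $L'\cap U$, there is a constant $M$, independent of $\epsilon$, such that
\begin{align*}
h(z_\epsilon)&=h(z)+\epsilon\,a(\theta)\,y\,f'(x)+\tfrac12\epsilon^2a(\theta)f'(x)^2\\
&\ge(c-M\epsilon)\,x^2+c\,\epsilon^2f'(x)^2 .
\end{align*}
When $M\epsilon<c$ this is strictly positive, because $x$ and $f'(x)$ have no common zero. Perform this deformation in each of the neighbourhoods $U$. The points of $L'$ outside of them do not move, and they already lie in $B^4$. The resulting torus is contained in $B^4$.
\end{proof}

\begin{rem}
Dimension four is used in Step 1 above, where $iz$ and a single further vector span $T_zL$. Orientability is used to define $x$, and hence $f$, along the whole of $\Gamma$.
\end{rem}

\subsection{Rescaling}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $L\subset D^4$ is extremal and not contained in $S^3$. By Theorem \ref{thm:push} it has a Hamiltonian image $L''\subset B^4$. Since $L''$ is compact, the Lagrangian torus $rL''$ lies in $D^4$ for some $r>1$. By \eqref{eq:finite},
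\[
\Amin(rL'')=r^2\Amin(L)>\Amin(L)=\cLag(D^4),
\]
which contradicts the definition of the capacity.
\end{proof}

\end{document}
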